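\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Rn{\mathbb{R}^n}
\def\K{\mathcal{K}}
\def\p{\mathfrak{p}}
\def\loc{\operatorname{loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Multilinear extrapolation of compactness]
{A short proof of extrapolation for multilinear compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cao, Olivo and Yabuta on the extrapolation of compactness for $m$-linear operators and the weight classes $A_{\vec p,\vec r}$. It covers off-diagonal estimates, quasi-Banach targets and endpoint initial exponents without distinguishing cases. Compactness is tested on the product of the output with its weight, so the unweighted Kolmogorov--Riesz criterion suffices. No weighted compactness criterion, mixed-norm interpolation theorem or abstract interpolation theorem is needed. The underlying extrapolation of boundedness is also proved, by a single Rubio de Francia iteration and without duality.
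\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

By the extrapolation theorem of Rubio de Francia \cite{RdF}, an operator that is bounded on $L^q(u)$ for one exponent $q$ and all $u\in A_q$ is bounded on $L^p(w)$ for all $1<p<\infty$ and all $w\in A_p$. Li, Martell and Ombrosi \cite{LMO} and Nieraeth \cite{Nie} proved the multilinear version for the classes $A_{\vec p,\vec r}$ (see Definition \ref{def:Apr}).

Hyt\"onen and Lappas \cite{HL} showed that, for such a linear operator, compactness on one of these spaces implies compactness on all of them. The multilinear theorem is due to Cao, Olivo and Yabuta \cite{COY}, and our aim is to simplify its proof.

For exponents $\vec p=(p_1,\dots,p_m)$ and weights $\vec w=(w_1,\dots,w_m)$ on $\Rn$ we always write $\frac1p=\sum_{j}\frac1{p_j}$ and $w=\prod_j w_j$, and likewise for other letters. We call an $m$-linear operator $T$ \emph{bounded} (or \emph{compact}) \emph{at} $(\vec p,p_*,\vec w)$ if it is bounded (or compact) as a map
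\[
L^{p_1}(w_1^{p_1})\times\dots\times L^{p_m}(w_m^{p_m})\longrightarrow L^{p_*}(w^{p_*}).
\]

\begin{theorem}\label{thm:Ap}
Let $\vec r\in[1,\infty)^{m+1}$, let $\vec q\in[1,\infty)^m$ satisfy $\vec r\preceq\vec q$, and let $0<q_*<\infty$. Suppose that an $m$-linear operator $T$ is
\begin{align}
\label{eq:bdd}&\text{bounded at $(\vec q,q_*,\vec u)$ for every $\vec u\in A_{\vec q,\vec r}$, and}\\
\label{eq:cpt}&\text{compact at $(\vec q,q_*,\vec v)$ for one $\vec v\in A_{\vec q,\vec r}$.}
\end{align}
Then $T$ is compact at $(\vec p,p_*,\vec w)$ whenever $\vec p\in(1,\infty)^m$, $0<p_*<\infty$, and
\begin{equation}\label{eq:range}
\vec r\prec\vec p,\qquad \frac1p-\frac1{p_*}=\frac1q-\frac1{q_*},\qquad \vec w\in A_{\vec p,\vec r}.
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{COY}, except that the assumption $0\le\frac1q-\frac1{q_*}\le\frac1{r'_{m+1}}$ made there is not needed. We take \eqref{eq:bdd} literally: the operator norm may depend on $\vec u$ in any way. The same argument gives the limited range result \cite[Theorem 1.2]{COY}.

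\begin{theorem}\label{thm:lim}
Let $1\le\p_j^-<\p_j^+\le\infty$ for $j=1,\dots,m$. For finite exponents $p_j\in[\p_j^-,\p_j^+]$, let $B_{\vec p}$ consist of the $\vec w$ such that $w_j^{p_j}\in A_{p_j/\p_j^-}\cap RH_{(\p_j^+/p_j)'}$ for all $j$. Suppose that, for some finite $q_j\in[\p_j^-,\p_j^+]$, an $m$-linear operator $T$ is bounded at $(\vec q,q,\vec u)$ for every $\vec u\in B_{\vec q}$ and compact at $(\vec q,q,\vec v)$ for one $\vec v\in B_{\vec q}$. Then $T$ is compact at $(\vec p,p,\vec w)$ for all $p_j\in(\p_j^-,\p_j^+)$ and all $\vec w\in B_{\vec p}$.
\end{theorem}

Like \cite{COY}, we follow the outline of \cite{HL}: extrapolate boundedness, place the desired spaces between a bounded endpoint and the compact one, and interpolate compactness. For Banach targets the last step can be quoted from abstract interpolation theory, as is done in the linear case in \cite{HL,LN} and in the bilinear case in \cite{HL2}. To reach $p_*<1$, the authors of \cite{COY} prove Fr\'echet--Kolmogorov theorems for Muckenhoupt weights, a weighted multilinear interpolation theorem, and a second one for mixed norms. The recent extensions to variable exponents \cite{KL} and to mixed-norm spaces \cite{CDLSY} use the same strategy, while the extension to Banach function spaces \cite{Cao} takes Theorem \ref{thm:Ap} as an input. We shorten each of the three steps.

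\smallskip\noindent\emph{Interpolation.}
Without weights, one can interpolate the small operators $\tau_hT-T$, where $\tau_h$ is translation by $h$; see \cite[Theorem 3.4]{COY}. With weights this fails, because $\tau_h$ need not be bounded. Our main observation is that one can translate $wT(\vec f)$ instead of $T(\vec f)$. On the boundary of the strip the weights then leave only a unimodular factor, which preserves compactness. The resulting Theorem \ref{thm:inter} holds for arbitrary weights, and replaces Theorems 2.8--2.10, 3.1, 3.5 and 3.6 of \cite{COY}. Its tools are classical. Placing the weights in an analytic family is Stein's device \cite{St56}, and the pointwise use of the Poisson integral is Calder\'on's \cite{Cal}. The prototype of the statement is Krasnosel'ski\u\i's theorem \cite{Kra}; see also \cite{Voi} for holomorphic families that are compact on part of the boundary.

\smallskip\noindent\emph{The bounded endpoint.}
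We compare every average of a weight with its geometric mean, as in Hru\v s\v cev's description of $A_\infty$ \cite{Hru}. The condition $A_{\vec p,\vec r}$ then splits into $m+1$ separate conditions; this is a variant of \cite[Lemma 5.3]{LMO}. Since geometric means are multiplicative, the computations in \cite[Lemmas 4.1 and 4.3]{COY} reduce to one linear inequality (Lemma \ref{lem:factor}).

\smallskip\noindent\emph{Boundedness.}
The off-diagonal extrapolation theorem \cite[Theorem 4.5]{COY} is obtained there by indicating changes to the argument of \cite{LMO}. We prove it in full, changing all the exponents at once by means of one integrable majorant (Lemma \ref{lem:major}). The majorant comes from the Rubio de Francia iteration of a sum of operators, as in \cite{CJR}. This gives no sharp constants; for those see \cite{Nie}.

\smallskip
We quote only the basic properties of $A_\infty$, the maximal theorem for doubling measures, the unweighted Kolmogorov--Riesz criterion, and the Poisson inequality in a strip. Section \ref{sec:pre} fixes the notation, Section \ref{sec:inter} contains the interpolation step, and Section \ref{sec:com} contains the other two steps and the proofs of Theorems \ref{thm:Ap} and \ref{thm:lim}. For applications we refer to \cite[Section 5]{COY}.

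\section{Preliminaries}\label{sec:pre}

Weights are measurable functions on $\Rn$ with values in $(0,\infty)$. The letter $Q$ denotes a cube, and implicit constants never depend on $Q$. We write $\|\cdot\|_t$ for the quasi-norm of the unweighted space $L^t=L^t(\Rn)$. For a weight $W$ and $0<t<\infty$ put
\[
\langle W\rangle_{t,Q}=\Big(\fint_Q W^t\Big)^{1/t},\quad
\langle W\rangle_{\infty,Q}=\esssup_Q W,\quad
G_Q(W)=\exp\fint_Q\log W,
\]
the last when $\log W\in L^1_{\loc}$. By Jensen's inequality, $G_Q(W)\le\langle W\rangle_{t,Q}$ for $0<t\le\infty$.

A weight $\sigma$ belongs to $A_\infty$ if and only if $\log\sigma\in L^1_{\loc}$ and $\langle\sigma\rangle_{1,Q}\lesssim G_Q(\sigma)$. In that case $\sigma\,dx$ is doubling, and the reverse H\"older inequality $\langle\sigma\rangle_{t,Q}\lesssim\langle\sigma\rangle_{1,Q}$ holds for some $t>1$; see \cite[Section 7.3]{Gra}. By doubling, the maximal operator
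\[
M_\sigma f(x)=\sup_{Q\ni x}\frac1{\sigma(Q)}\int_Q|f|\,\sigma
\]
is bounded on $L^t(\sigma)$ for every $t>1$; see \cite[Chapter I]{St93}.

\subsection{Multilinear Muckenhoupt weights}
We write the classes of \cite{LMO}, normalized as in \cite{COY}, in the symmetric form used in \cite{Nie}. Fix $\vec r\in[1,\infty)^{m+1}$. For $\vec p\in[1,\infty)^m$ let
\[
a_0(\vec p)=\frac1p-\frac1{r'_{m+1}},\qquad a_j(\vec p)=\frac1{r_j}-\frac1{p_j}\quad(1\le j\le m).
\]
The relation $\vec r\preceq\vec p$ means that these $m+1$ numbers are nonnegative, and $\vec r\prec\vec p$ means that they are positive. To $\vec w$ we attach the weights
\[
W_0=w,\qquad W_j=w_j^{-1}\quad(1\le j\le m),
\]
whose product is $1$. In the same way we attach $U_j$ to $\vec u$ and $V_j$ to $\vec v$. We set $1/0=\infty$.

\begin{definition}\label{def:Apr}
For $\vec r\preceq\vec p$, the class $A_{\vec p,\vec r}$ consists of the $\vec w$ with
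\[
\sup_Q\prod_{j=0}^m\langle W_j\rangle_{1/a_j(\vec p),Q}<\infty.
\]
For $a\ge0$, the class $E_a$ consists of the weights $W$ with $\log W\in L^1_{\loc}$ and $\langle W\rangle_{1/a,Q}\lesssim G_Q(W)$.
\end{definition}

H\"older's inequality and the multiplicativity of $G_Q$ give, for $\alpha,\beta\ge0$,
\begin{equation}\label{eq:prod}
W\in E_a,\ V\in E_b\quad\Longrightarrow\quad W^\alpha V^\beta\in E_c\ \text{ for all } c\ge\alpha a+\beta b.
\end{equation}
If $a>0$, then $W\in E_a$ means that $W^{1/a}\in A_\infty$. So the reverse H\"older inequality reads
\begin{equation}\label{eq:RH}
W\in E_a,\ a>0\quad\Longrightarrow\quad W\in E_{\tilde a}\ \text{ for some }\tilde a\in(0,a).
\end{equation}

\begin{lemma}\label{lem:split}
Let $\vec r\preceq\vec p$. Then $\vec w\in A_{\vec p,\vec r}$ if and only if $W_j\in E_{a_j(\vec p)}$ for $j=0,\dots,m$.
\end{lemma}

\begin{proof}
Under either condition all the averages $\langle W_j\rangle_{1/a_j(\vec p),Q}$ are finite, so $\log^+W_j\in L^1_{\loc}$. As $\sum_j\log W_j=0$, it follows that $\log W_j\in L^1_{\loc}$ and $\prod_jG_Q(W_j)=1$. Hence
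\[
\prod_{j=0}^m\langle W_j\rangle_{1/a_j(\vec p),Q}
=\prod_{j=0}^m\frac{\langle W_j\rangle_{1/a_j(\vec p),Q}}{G_Q(W_j)}.
\]
Each factor on the right is at least $1$, so the product is bounded in $Q$ exactly when every factor is.
\end{proof}

\subsection{A characterization of compactness}
Scalars are complex; a real operator can be complexified. As in \cite[Section 3]{COY}, we regard $T$ as an $m$-linear map from tuples of simple functions to measurable functions, and extend it by density wherever it is bounded. Remark \ref{rem:domain} deals with operators given on a larger domain. Thus $T$ is bounded (or compact) at $(\vec p,p_*,\vec w)$ exactly when
\[
\K(\vec p,\vec w)=\big\{wT(\vec f):\ f_j\text{ simple and }\|f_jw_j\|_{p_j}\le1\text{ for all }j\big\}
\]
is a bounded (or relatively compact) subset of the \emph{unweighted} space $L^{p_*}$.

For $h\in\Rn\setminus\{0\}$, let $R_h$ denote either of the operators
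\begin{equation}\label{eq:Rh}
F\mapsto F(\cdot+h)-F,\qquad F\mapsto F\,\mathbf 1_{\{|x|>1/|h|\}}.
\end{equation}
They are bounded on every $L^t$, uniformly in $h$. The next result is the Kolmogorov--Riesz theorem for $t\ge1$ (see \cite{HH}), and is due to Tsuji \cite{Tsu} for $t<1$.

\begin{theorem}\label{thm:KR}
Let $0<t<\infty$. A bounded set $\K\subset L^t$ is relatively compact if and only if $\sup_{F\in\K}\|R_hF\|_t\to0$ as $h\to0$, for both choices in \eqref{eq:Rh}.
\end{theorem}

\section{Interpolation for multilinear compact operators}\label{sec:inter}

Fix $0<\theta<1$. There are probability measures $\mu_0,\mu_1$ on $\R$, the normalized Poisson measures of the strip, such that
\[
\log|\Psi(\theta)|\le(1-\theta)\int\log|\Psi(it)|\,d\mu_0(t)+\theta\int\log|\Psi(1+it)|\,d\mu_1(t)
\]
for every entire function $\Psi$ that is bounded on $\{0\le\operatorname{Re}z\le1\}$; see \cite[Lemma 1.3.8]{Gra}. By Jensen's inequality, for all $\alpha,\beta>0$,
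\begin{equation}\label{eq:Poisson}
|\Psi(\theta)|\le\Big(\int|\Psi(it)|^{\alpha}\,d\mu_0(t)\Big)^{\frac{1-\theta}{\alpha}}
\Big(\int|\Psi(1+it)|^{\beta}\,d\mu_1(t)\Big)^{\frac{\theta}{\beta}}.
\end{equation}

\begin{theorem}\label{thm:inter}
Let exponents $p_j,q_j,s_j\in[1,\infty)$ and $p_*,q_*,s_*\in(0,\infty)$ and arbitrary weights $u_j,v_j,w_j$ satisfy, for $j=1,\dots,m$,
\begin{equation}\label{eq:theta}
\frac1{p_j}=\frac{1-\theta}{s_j}+\frac\theta{q_j},\qquad
\frac1{p_*}=\frac{1-\theta}{s_*}+\frac\theta{q_*},\qquad
w_j=u_j^{1-\theta}v_j^\theta.
\end{equation}
If $T$ is bounded at $(\vec s,s_*,\vec u)$ and at $(\vec p,p_*,\vec w)$, and compact at $(\vec q,q_*,\vec v)$, then $T$ is compact at $(\vec p,p_*,\vec w)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:KR}, we must show that $\|R_h(wT(\vec f))\|_{p_*}\to0$ as $h\to0$, uniformly over simple $f_j$ with $\|f_jw_j\|_{p_j}\le1$. Since $T$ is bounded at $(\vec p,p_*,\vec w)$, we may truncate and assume that $\log u_j$ and $\log v_j$ are bounded on $\{f_j\ne0\}$. Define
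\[
\lambda_j=\log\frac{u_j}{v_j}+\Big(\frac{p_j}{q_j}-\frac{p_j}{s_j}\Big)\log|f_jw_j|
\]
on that set, and $\lambda_j=0$ elsewhere. By \eqref{eq:theta},
\[
|f_j|e^{-\theta\lambda_j}u_j=|f_jw_j|^{p_j/s_j},\qquad
|f_j|e^{(1-\theta)\lambda_j}v_j=|f_jw_j|^{p_j/q_j}.
\]
The integer part $k_j=\lfloor\lambda_j\rfloor$ takes finitely many values. So the functions $f_{j,z}=f_je^{(z-\theta)k_j}$ are simple, and for real $t$,
\begin{equation}\label{eq:inputs}
\|f_{j,it}\,u_j\|_{s_j}\le e,\qquad \|f_{j,1+it}\,v_j\|_{q_j}\le e.
\end{equation}

Put $H_z=u^{1-z}v^z\,T(f_{1,z},\dots,f_{m,z})$. By multilinearity this is the finite sum
\[
H_z=u^{1-z}v^z\sum_{\ell_1,\dots,\ell_m}e^{(z-\theta)(\ell_1+\dots+\ell_m)}\,
T(f_1\mathbf 1_{\{k_1=\ell_1\}},\dots,f_m\mathbf 1_{\{k_m=\ell_m\}}).
\]
Hence $R_hH_z(x)$ is jointly measurable in $(z,x)$, and for a.e.\ $x$ it is entire in $z$ and bounded on the strip. We have $H_\theta=wT(\vec f)$, and \eqref{eq:inputs} gives
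\begin{equation}\label{eq:boundary}
H_{it}\in e^m(v/u)^{it}\,\K(\vec s,\vec u),\qquad
H_{1+it}\in e^m(v/u)^{it}\,\K(\vec q,\vec v).
\end{equation}

Apply \eqref{eq:Poisson} to $\Psi(z)=R_hH_z(x)$ with $\alpha=s_*$ and $\beta=q_*$. H\"older's inequality in $x$ and Tonelli's theorem yield
\[
\|R_hH_\theta\|_{p_*}\le
\Big(\int\|R_hH_{it}\|_{s_*}^{s_*}\,d\mu_0(t)\Big)^{\frac{1-\theta}{s_*}}
\Big(\int\|R_hH_{1+it}\|_{q_*}^{q_*}\,d\mu_1(t)\Big)^{\frac\theta{q_*}}.
\]
The set $\K(\vec s,\vec u)$ is bounded in $L^{s_*}$. So by \eqref{eq:boundary}, with $C$ independent of $\vec f$ and $h$,
\begin{equation}\label{eq:key}
\|R_h(wT(\vec f))\|_{p_*}\le C\Big(\int\omega_h(t)^{q_*}\,d\mu_1(t)\Big)^{\frac\theta{q_*}},
\end{equation}
where
\[
\omega_h(t)=\sup_{F\in\K(\vec q,\vec v)}\big\|R_h\big((v/u)^{it}F\big)\big\|_{q_*}.
\]
The function $\omega_h$ does not depend on $\vec f$. It is bounded uniformly in $h$ and $t$, and it is measurable, being a supremum of continuous functions. For each fixed $t$, the set $(v/u)^{it}\K(\vec q,\vec v)$ is an isometric image of a relatively compact subset of $L^{q_*}$, so $\omega_h(t)\to0$ as $h\to0$ by Theorem \ref{thm:KR}. By dominated convergence, the right side of \eqref{eq:key} tends to $0$.
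\end{proof}

\section{Extrapolation of compactness}\label{sec:com}

The first lemma supplies the endpoint $(\vec s,s_*,\vec u)$ for Theorem \ref{thm:inter}.

\begin{lemma}\label{lem:factor}
Let $\vec r\prec\vec p$, $\vec r\preceq\vec q$, $\vec w\in A_{\vec p,\vec r}$, $\vec v\in A_{\vec q,\vec r}$ and $0<p_*,q_*<\infty$. For all sufficiently small $\theta>0$, the relations \eqref{eq:theta} define $\vec s\in(1,\infty)^m$, $s_*\in(0,\infty)$ and $\vec u$ such that $\vec r\prec\vec s$ and $\vec u\in A_{\vec s,\vec r}$.
\end{lemma}

\begin{proof}
The claims about the exponents hold because $(\vec s,s_*)\to(\vec p,p_*)$ as $\theta\to0$. By Lemma \ref{lem:split} and \eqref{eq:RH}, $W_j\in E_{\tilde a_j}$ for some $\tilde a_j<a_j(\vec p)$. By Lemma \ref{lem:split} and \eqref{eq:prod}, $V_j^{-1}=\prod_{k\ne j}V_k\in E_c$, where $c=\sum_ka_k(\vec q)$. For small $\theta$ and $0\le j\le m$,
\[
\tilde a_j+\theta c\le a_j(\vec p)-\theta a_j(\vec q)=(1-\theta)a_j(\vec s).
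\]
Hence $U_j=(W_jV_j^{-\theta})^{1/(1-\theta)}\in E_{a_j(\vec s)}$ by \eqref{eq:prod}, and Lemma \ref{lem:split} applies.
\end{proof}

To prove boundedness at this endpoint, we change all the exponents with one function.

\begin{lemma}\label{lem:major}
Let $W_j\in E_{a_j}$ be finitely many weights with $a_j>0$, and let $b_j\ge0$. For every $0\le\phi\in L^1$ there is a weight $g\in L^1$ such that $g\ge\phi$ a.e.\ and
\[
W_j\,g^{b_j-a_j}\in E_{b_j}\quad\text{for all }j.
\]
\end{lemma}

\begin{proof}
We may assume $\phi(x)\ge e^{-|x|}$, so that any integrable $g\ge\phi$ has $\log g\in L^1_{\loc}$. Let $\sigma_j=W_j^{1/a_j}\in A_\infty$, and choose $\eta\in(0,1)$ with $(1-\eta)b_j\le a_j$ for all $j$. Since $M_{\sigma_j}$ is bounded on $L^{1/\eta}(\sigma_j)$, the sublinear operator
\[
Sf=\sum_j\sigma_j^\eta\,M_{\sigma_j}(f\sigma_j^{-\eta})
\]
is bounded on $L^{1/\eta}$. Define $g$ by
\[
g^\eta=\sum_{k=0}^\infty\frac{S^k(\phi^\eta)}{(2\|S\|)^k}.
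\]
Then $\phi\le g\in L^1$ and $S(g^\eta)\le2\|S\|g^\eta$.

Fix $j$, drop it from the notation, and put $\rho=(g/\sigma)^\eta$. The last inequality gives $M_\sigma\rho\lesssim\rho$. Together with Jensen's inequality and $\sigma\in A_\infty$, this yields
\begin{align*}
G_Q(\sigma)G_Q(\rho)\le\langle\sigma\rho\rangle_{1,Q}
&\lesssim\langle\sigma\rangle_{1,Q}\essinf_Q\rho\\
&\lesssim G_Q(\sigma)\essinf_Q\rho\le G_Q(\sigma)G_Q(\rho).
\end{align*}
So all these quantities are comparable. In particular $\sigma\rho\in E_1$ and $\rho^{-1}\in E_0$. By \eqref{eq:prod} and the choice of $\eta$,
\[
Wg^{b-a}=\sigma^b\rho^{(b-a)/\eta}=(\sigma\rho)^b\,(\rho^{-1})^{(a-(1-\eta)b)/\eta}\in E_b.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:bdd}
In the setting of Theorem \ref{thm:Ap}, hypothesis \eqref{eq:bdd} implies that $T$ is bounded at every $(\vec p,p_*,\vec w)$ satisfying \eqref{eq:range}.
\end{theorem}

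\begin{proof}
Suppose not. Then for each $k\ge1$ there is $\vec f^{\,k}$ with $\|f^k_jw_j\|_{p_j}\le1$ for all $j$ and $\|wT(\vec f^{\,k})\|_{p_*}>k!$. Choose $\phi_k\ge0$ with $\int\phi_k=1$ and $k!\,\phi_k^{1/p_*}\le|wT(\vec f^{\,k})|$. Apply Lemma \ref{lem:major} to $W_0,\dots,W_m$, with $a_j=a_j(\vec p)$, $b_j=a_j(\vec q)$ and
\[
\phi=\sum_{k=1}^\infty2^{-k}\Big(\phi_k+\sum_{j=1}^m|f_j^kw_j|^{p_j}\Big).
\]
With the resulting $g$, put $L=\int g$ and
\begin{equation}\label{eq:u}
u_j=w_j\,g^{1/q_j-1/p_j},\qquad\text{so that}\qquad u=w\,g^{1/q-1/p}=w\,g^{1/q_*-1/p_*}.
\end{equation}
Then $U_j=W_jg^{b_j-a_j}\in E_{b_j}$ for $0\le j\le m$, so $\vec u\in A_{\vec q,\vec r}$ by Lemma \ref{lem:split}.

From $|f_j^kw_j|^{p_j}\le2^kg$ we get $|f_j^k|u_j\le2^{k/p_j}g^{1/q_j}$. Hypothesis \eqref{eq:bdd}, for this one $\vec u$, therefore gives a constant $C$ independent of $k$ with
\begin{equation}\label{eq:upper}
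\|uT(\vec f^{\,k})\|_{q_*}\le C\,2^{k/p}.
\end{equation}

For a lower bound, let $D_k=\{\phi_k>g/(2L)\}$. The integral of $\phi_k$ outside $D_k$ is at most $\frac12$, and $\phi_k\le2^kg$. Hence $\int_{D_k}g\ge2^{-k-1}$. On $D_k$ we have, by \eqref{eq:u},
\[
|uT(\vec f^{\,k})|\ge k!\,(\phi_k/g)^{1/p_*}g^{1/q_*}\ge k!\,(2L)^{-1/p_*}g^{1/q_*}.
\]
Thus $\|uT(\vec f^{\,k})\|_{q_*}\ge k!\,(2L)^{-1/p_*}2^{-(k+1)/q_*}$, which contradicts \eqref{eq:upper} for large $k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:Ap}}]
Let $(\vec p,p_*,\vec w)$ satisfy \eqref{eq:range}, and let $\vec v$ be as in \eqref{eq:cpt}. Take $\theta$ and $(\vec s,s_*,\vec u)$ from Lemma \ref{lem:factor}. By \eqref{eq:theta} we have $\frac1s-\frac1{s_*}=\frac1q-\frac1{q_*}$, so this triple also satisfies \eqref{eq:range}. By Theorem \ref{thm:bdd}, $T$ is bounded at both triples. By \eqref{eq:cpt} and Theorem \ref{thm:inter}, it is compact at $(\vec p,p_*,\vec w)$.
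\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lim}}]
Put $a_j^+=\frac1{p_j}-\frac1{\p_j^+}$ and $a_j^-=\frac1{\p_j^-}-\frac1{p_j}$. The two conditions on $w_j$ in the definition of $B_{\vec p}$ are
\[
\langle w_j\rangle_{p_j,Q}\langle w_j^{-1}\rangle_{1/a_j^-,Q}\lesssim1,\qquad
\langle w_j\rangle_{1/a_j^+,Q}\lesssim\langle w_j\rangle_{p_j,Q}.
\]
The product in the first is at least $1$, and $p_j\le1/a_j^+$. So together they are equivalent to $\langle w_j\rangle_{1/a_j^+,Q}\langle w_j^{-1}\rangle_{1/a_j^-,Q}\lesssim1$. This is Definition \ref{def:Apr} with $m=1$ and $\vec r=(\p_j^-,(\p_j^+)')$. By Lemma \ref{lem:split}, it says that $w_j\in E_{a_j^+}$ and $w_j^{-1}\in E_{a_j^-}$.

In the proof of Theorem \ref{thm:bdd}, with $p_*=p$ and $q_*=q$, apply Lemma \ref{lem:major} to the $2m$ weights $w_j^{\pm1}$ instead, with $b_j^\pm$ defined from $q_j$ as $a_j^\pm$ is from $p_j$. Then \eqref{eq:u} defines $\vec u\in B_{\vec q}$, and the rest of that proof is unchanged. So $T$ is bounded at all the triples in the conclusion. Lemma \ref{lem:factor}, used in each coordinate with a common small $\theta$, provides $s_j\in(\p_j^-,\p_j^+)$ and a vector in $B_{\vec s}$ for which \eqref{eq:theta} holds with $s_*=s$. Theorem \ref{thm:inter} now applies.
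\end{proof}

\begin{remark}\label{rem:domain}
Suppose that $T$ is given from the start on the union of the products $\prod_jL^{q_j}(u_j^{q_j})$ in the boundedness hypothesis, and is $m$-linear and bounded on each. Taking $u_j=1$ shows that it is defined on simple functions. The construction \eqref{eq:u} places any countable set of tuples from $\prod_jL^{p_j}(w_j^{p_j})$ in one of these products. Hence $T$ is defined and $m$-linear on all of $\prod_jL^{p_j}(w_j^{p_j})$. It is bounded there, because the proof of Theorem \ref{thm:bdd} does not use that the $f_j^k$ are simple. So the compact extension obtained above is $T$ itself.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Cal} A. P. Calder\'on, \emph{Intermediate spaces and interpolation, the complex method}, Studia Math. \textbf{24} (1964), 113--190.

\bibitem{Cao} M. Cao, \emph{Multilinear extrapolation on Banach function spaces}, arXiv:2610.35364.

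\bibitem{CDLSY} M. Cao, B. Du, H. Liu, Z. Si and K. Yabuta, \emph{Multilinear extrapolation of compactness on mixed-norm spaces}, arXiv:2606.01523.

\bibitem{COY} M. Cao, A. Olivo and K. Yabuta, \emph{Extrapolation for multilinear compact operators and applications}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5011--5070; arXiv:2011.13191.

\bibitem{CJR} R. Coifman, P. W. Jones and J. L. Rubio de Francia, \emph{Constructive decomposition of BMO functions and factorization of $A_p$ weights}, Proc. Amer. Math. Soc. \textbf{87} (1983), 675--676.

\bibitem{Gra} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{HH} H. Hanche-Olsen and H. Holden, \emph{The Kolmogorov--Riesz compactness theorem}, Expo. Math. \textbf{28} (2010), 385--394.

\bibitem{Hru} S. V. Hru\v s\v cev, \emph{A description of weights satisfying the $A_\infty$ condition of Muckenhoupt}, Proc. Amer. Math. Soc. \textbf{90} (1984), 253--257.

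\bibitem{HL} T. Hyt\"onen and S. Lappas, \emph{Extrapolation of compactness on weighted spaces}, Rev. Mat. Iberoam. \textbf{39} (2023), 91--122.

\bibitem{HL2} T. Hyt\"onen and S. Lappas, \emph{Extrapolation of compactness on weighted spaces: Bilinear operators}, Indag. Math. \textbf{33} (2022), 397--420.

\bibitem{KL} S. Kakaroumpas and S. Lappas, \emph{Compact sets in quasi-Banach function spaces and multilinear extrapolation of compactness on $L^{p(\cdot)}(w)$}, arXiv:2605.27165.

\bibitem{Kra} M. A. Krasnosel'ski\u\i, \emph{On a theorem of M. Riesz}, Soviet Math. Dokl. \textbf{1} (1960), 229--231.

\bibitem{LMO} K. Li, J. M. Martell and S. Ombrosi, \emph{Extrapolation for multilinear Muckenhoupt classes and applications}, Adv. Math. \textbf{373} (2020), 107286.

\bibitem{LN} E. Lorist and Z. Nieraeth, \emph{Extrapolation of compactness on Banach function spaces}, J. Fourier Anal. Appl. \textbf{30} (2024); arXiv:2306.11449.

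\bibitem{Nie} Z. Nieraeth, \emph{Quantitative estimates and extrapolation for multilinear weight classes}, Math. Ann. \textbf{375} (2019), 453--507.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem{St56} E. M. Stein, \emph{Interpolation of linear operators}, Trans. Amer. Math. Soc. \textbf{83} (1956), 482--492.

\bibitem{St93} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton Univ. Press, 1993.

\bibitem{Tsu} M. Tsuji, \emph{On the compactness of space $L^p$ $(p>0)$ and its application to integral equations}, K\=odai Math. Sem. Rep. \textbf{3} (1951), 33--36.

\bibitem{Voi} J. Voigt, \emph{On compactness in complex interpolation}, Ann. Funct. Anal. \textbf{3} (2012), 121--127.

\end{thebibliography}

\end{document}
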